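# A differential Chebyshev–Markov–Stieltjes inequality for arbitrary measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gilboa and Peled proved a differential version of the Chebyshev–Markov–Stieltjes inequalities for Lipschitz weights bounded away from zero, and asked in what generality such a result holds. We prove one for every measure of infinite support on $[-1,1]$, with an absolute constant. It implies that the derivatives of the extremal distribution functions converge almost everywhere to the density. We obtain the optimal error under a local Hölder or Lipschitz condition, treat all generalized Jacobi weights, and make the constant in the Gilboa–Peled theorem explicit. The main tool is a quantitative bulk universality theorem that needs no Szegő condition.

## 1. Introduction

Let $\mu$ be a finite positive measure on $[-1,1]$ with infinite support, extended by zero to $\mathbb R$. For $N\ge1$, let $\mathcal M_N$ be the set of positive measures on $[-1,1]$ with the same moments of orders $0,\dots,N$ as $\mu$. Put
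$$\Pi(x)=\sup_{\sigma\in\mathcal M_N}\sigma([-1,x]),\qquad \underline\Pi(x)=\inf_{\sigma\in\mathcal M_N}\sigma([-1,x)),\qquad \lambda(x)=\sup_{\sigma\in\mathcal M_N}\sigma(\{x\}).$$
We add a subscript $N$ when needed. Classically $\Pi-\underline\Pi=\lambda$, which gives the Chebyshev–Markov–Stieltjes inequality $|\Pi(x)-\mu([-1,x])|\le\lambda(x)$.

Statements about $\Pi'(x)$ refer to points $x\in(-1,1)$ at which the monotone function $\Pi$ is differentiable. The corresponding statements for $\underline\Pi$ follow by reflection.

### Known results

Kuijlaars [K1, K2] bounded $\Pi'$ from below for Jacobi weights with nonnegative exponents. The best general results I know of are those of Gilboa and Peled [GP, Theorems 1.1–1.3]. They concern $N=2n-1$ and $d\mu=w\,dt$ with $w\ge m>0$ on all of $[-1,1]$.

* If $w$ is Lipschitz, then
$$-C(w)\frac{\lambda(x)}{1-x}\le\Pi'(x)-w(x)\le C(w)\lambda(x)\min\Big\{\frac1{1+x},n^2\Big\}.\tag{1}$$
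* If $w$ is absolutely continuous and $w'\in L^p$, $p>1$, the same holds with an additional error $C(w)\lambda(x)^{1-1/p}$. The dependence of this constant on $w$ is not explicit.
* If $w$ is piecewise absolutely continuous with jumps at points $s_i$, then for every $\delta>0$ there is $C'$ such that
$$|\Pi'(x)-w(x)|\le\delta\quad\text{whenever } 1-x^2\ge C'/N^2\text{ and all }|x-s_i|\ge C'/N.\tag{2}$$

In [GP, §8] they ask which of these assumptions are necessary, whether Jacobi weights can be treated, what the best error terms are, and whether the constants can be controlled.

### New results

The first theorem has no regularity or positivity hypothesis.

**Theorem 1.** There is an absolute constant $C$ such that for all $\mu$, $N$, $x$ and all $c\ge0$,
$$|\Pi'(x)-c|\le C\sup_{0<y\le\lambda(x)/c}\ \int_{\mathbb R}\frac{y}{y^2+(t-x)^2}\,|d\mu(t)-c\,dt|.\tag{3}$$
For $c=0$ the supremum is over all $y>0$.

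The second gives the sharp error when the density is regular near $x$. Away from $x$ it assumes only an upper bound on the mass.

**Theorem 2.** Let $0<\alpha\le1$ and $A\ge1$. Suppose that $d\mu=w\,dt$ on $[x-r,x+r]\subset[-1,1]$, that $|w(t)-w(u)|\le R|t-u|^\alpha$ there, and that $w(x)>0$. Suppose also that
$$\mu([x-y,x+y])\le A\,w(x)\,y\,(1+y/r)^A\qquad(y>0).\tag{4}$$
Then for every $N$,
$$|\Pi'(x)-w(x)|\le C(\alpha,A)\left(R\Big(\frac{\lambda(x)}{w(x)}\Big)^\alpha+\frac{\lambda(x)}r\right).$$

The third is an explicit form of (1), with a short proof.

**Theorem 3.** If $d\mu=w\,dt$, where $w$ is absolutely continuous and $|w'|\le Lw$ a.e., then
$$-(1+2L)\frac{\lambda(x)}{1-x}\le\Pi'(x)-w(x)\le(1+2L)\frac{\lambda(x)}{1+x}.$$
If $w\ge m>0$ has Lipschitz constant $R$, then (1) holds with $C(w)=C(1+R/m)$, where $C$ is absolute.

**Corollary 4.** Let $w$ be the density of the absolutely continuous part of $\mu$.

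(a) For every $\mu$, we have $\Pi_N'(x)\to w(x)$ at every Lebesgue point of $\mu$, hence almost everywhere.

(b) We have $\sup_N\Pi_N'\le C\,M\mu$, where $M$ is the Hardy–Littlewood maximal operator. If $d\mu=w\,dt$ with $w\in L^p$, $1\le p<\infty$, then $\Pi_N'\to w$ in $L^p$.

(c) If $\mu$ is given near $x$ by a positive $\alpha$-Hölder density, $0<\alpha\le1$, and is arbitrary elsewhere, then $\Pi_N'(x)=w(x)+O(N^{-\alpha})$.

(d) If $d\mu=w\,dt$, where $w\ge m>0$ is $\alpha$-Hölder on $[-1,1]$ with constant $R$, then
$$|\Pi'(x)-w(x)|\le C(\alpha,R/m)\left(R\Big(\frac{\lambda(x)}m\Big)^\alpha+\frac{\lambda(x)}{1-x^2}\right).$$

(e) Let $d\mu=w\,dt$ with $w(t)=g(t)\prod_j|t-t_j|^{\gamma_j}$, where $-1=t_0<\dots<t_l=1$, all $\gamma_j>-1$, and $g$ is positive and Lipschitz on $[-1,1]$. Then
$$|\Pi'(x)-w(x)|\le C(w)\,\frac{\lambda(x)}{\min_j|x-t_j|}.$$

(f) Statement (2) holds for every piecewise continuous weight $w\ge0$ with finite one-sided limits.

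If $w'\in L^p$, then $w$ is Hölder with $\alpha=1-1/p$ and $R=\|w'\|_p$. So (d) gives the bound on $|\Pi'-w|$ from [GP, Theorem 1.2] under a weaker hypothesis and with a controlled constant. We obtain the one-sided form of the endpoint terms only in the Lipschitz case. Section 6 shows that both terms in (d) are of optimal order.

### Method

We express $\Pi'(x)$ as a contour integral involving a Christoffel–Darboux kernel, and then show that this kernel is close to the sine kernel.

Eichinger, Lukić and Simanek [ELS] proved convergence to the sine kernel under a local condition, by a compactness argument that gives no rate. Combined with our Lemma 5, their theorem would also yield (a) at points where $w(x)>0$. Bessonov [B] obtained a rate for measures in the Szegő class on the circle; for Lipschitz weights it is $n^{-1/2}$. Our Theorem 8, on the line, needs no Szegő condition. For compactly supported measures with a locally positive Lipschitz density it gives $n^{-1}$.

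The use of a Bernstein–Szegő approximant adapted to a point near the boundary also appears in [B]. Step 1 of our proof is in the spirit of the Máté–Nevai–Totik proof of Rakhmanov's theorem [MNT].

## 2. A contour formula

Fix $x\in(-1,1)$ and write $\lambda=\lambda(x)$. Let $\iota(u)=2$ for $|u|<1$ and $\iota(\pm1)=1$. We use the following classical facts; see [KS, Chapters II–IV] and [GP, §2 and Lemma 6.5].

There is a measure $\Sigma\in\mathcal M_N$, the canonical representation, which attains $\Pi(x)$, $\underline\Pi(x)$ and $\lambda$. Its support is a finite set of nodes $Z\ni x$ with $\sum_{u\in Z}\iota(u)\le N+2$. The polynomial
$$q(t)=\prod_{u\in Z\setminus\{x\}}\Big(\frac{t-u}{x-u}\Big)^{\iota(u)}$$
has degree at most $N$, is nonnegative on $[-1,1]$, and satisfies $\int q\,d\mu=\lambda$.

Let $p$ be the polynomial of degree at most $\deg q$ which equals $1_{[-1,x]}$ on $Z$ and has zero derivative at the interior nodes other than $x$. Then $\int p\,d\mu=\Pi(x)$, and
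$$p-q\le1_{[-1,x)}\le1_{[-1,x]}\le p\quad\text{on }[-1,1].\tag{5}$$
The inequalities (5) follow from Rolle's theorem and hold for any finite node set containing $x$.

We will often use that if $f$ is a polynomial with only real zeros, then $|f(a+iy)|$ is nondecreasing in $|y|$ for real $a$.

**Lemma 5.** If $a>0$ and $(x,x+a]$ contains no node, then
$$\Pi'(x)=-\lambda p'(x)=\frac{\lambda}{2\pi}\int_{\mathbb R}\frac{du}{(a+iu)^2\,q(x+a+iu)}.\tag{6}$$

*Proof.* The first equality is proved as in [GP, Lemma 6.1]. For $y$ near $x$, the polynomial $p+\frac{1-p(y)}{q(y)}q$ is the interpolant for the node set in which $x$ is replaced by $y$. It therefore majorizes $1_{[-1,y]}$, and
$$\Pi(y)\le\Pi(x)+\lambda\,\frac{1-p(y)}{q(y)}.$$
Equality holds at $y=x$, so the derivatives of the two sides agree there.

For the second equality, write
$$\frac1{(z-x)^2q(z)}=\frac{p(z)}{(z-x)^2q(z)}+\frac{1-p(z)}{(z-x)^2q(z)}.$$
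Both terms are $O(|z|^{-2})$ at infinity. The first has no pole in $\operatorname{Re}z\ge x+a$. The only possible pole of the second in $\operatorname{Re}z\le x+a$ is at $x$, with residue $-p'(x)$. Integrate along $\operatorname{Re}z=x+a$, closing the contour to the right for the first term and to the left for the second. ∎

## 3. An upper bound

For a finite measure $\nu$, write $G_\nu(z)=\int(t-z)^{-1}d\nu(t)$. If $\nu$ and $\nu'$ have the same moments up to the degree of a polynomial $g$, then
$$g(z)\,(G_{\nu'}-G_\nu)(z)=\int\frac{g(t)}{t-z}\,d(\nu'-\nu)(t),\tag{7}$$
because $(g(t)-g(z))/(t-z)$ is a polynomial in $t$.

**Lemma 6.** For each integer $k\ge1$ there is $\delta_k\in(0,1]$ with the following property. Let $\nu,\nu'$ be finite positive measures and let $\kappa,y>0$. Suppose that $\nu'(\{x\})\ge\kappa$ and
$$\int\big(1+(t-x)^2/y^2\big)^{-k}d\nu\le\delta_k\kappa.$$
Then for every $a\in[x-y,x+y]$ there is $j\in\{1,\dots,k\}$ with $|(G_{\nu'}-G_\nu)(a+ijy)|\ge\delta_k\kappa/y$.

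*Proof.* By scaling, assume $x=0$ and $y=\kappa=1$. Let $F(t)=\prod_{j=1}^k((t-a)^2+j^2)^{-1}$. Then $F(0)\ge\prod_j(1+j^2)^{-1}$ and $F(t)\le3^k(1+t^2)^{-k}$. So for small $\delta_k$,
$$\int F\,d(\nu'-\nu)\ge\tfrac12\prod_j(1+j^2)^{-1}.$$
By partial fractions, the left side is a linear combination of the numbers $\operatorname{Im}(G_{\nu'}-G_\nu)(a+ij)$, with coefficients depending only on $k$. Decrease $\delta_k$ if necessary. ∎

**Lemma 7.** If $\int(1+(t-x)^2/y^2)^{-k}d\mu\le\delta_k\lambda$, then $0\le\Pi'(x)\le C(k)\lambda/y$.

*Proof.* By (7), $|q(z)|\,|(G_\Sigma-G_\mu)(z)|\le2\lambda/\operatorname{Im}z$ in the upper half-plane. Lemma 6 and the monotonicity of $|q|$ on vertical lines give $|q|\le2/\delta_k$ on the disc $|z-x|\le y$.

Since $q(x)=1$, Cauchy's estimate gives $q\ge1/2$ on $[x,x+a]$, where $a=c(k)y$. Hence $|q(x+a+iu)|\ge1/2$ for all real $u$, and (6) gives $\Pi'(x)\le\lambda/a$. ∎

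## 4. Quantitative universality

**Definition.** Let $0<\varepsilon<1$, let $k\ge1$ be an integer, and put $I=[-1/\varepsilon,1/\varepsilon]$. A positive measure $\nu$ on $\mathbb R$ is *$(\varepsilon,k)$-flat* if there is a real function $v$ on $I$, with $v(0)=1$ and Lipschitz constant at most $k\varepsilon$, such that
$$\int_I\frac{|d\nu-v\,dt|}{1+t^2}+\int_{I^c}\frac{d\nu}{t^2(\varepsilon t)^{2k}}\le k\varepsilon.\tag{8}$$

**Theorem 8.** Let $\nu$ be $(\varepsilon,k)$-flat, with infinite support and finite moments. Let $K$ be the reproducing kernel of the polynomials of degree less than $n$ in $L^2(\nu)$, and suppose that $K(0,0)=1$. Let $B\ge2$ and $\varepsilon\le\varepsilon_0(k,B)$. Then
$$K(z,\zeta)=\frac{\sin\pi(z-\bar\zeta)}{\pi(z-\bar\zeta)}+O(\varepsilon)\qquad(|z|,|\zeta|\le B),\tag{9}$$
and
$$\pi zK(z,0)=\cosh(\pi u)\big(1+O(\varepsilon(1+u^2))\big)\qquad(z=\tfrac12+iu,\ |u|\le\varepsilon^{-1/4}).\tag{10}$$
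The implied constants depend only on $k$ and $B$.

Throughout the proof $\varepsilon$ is small, and the constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $k$ and $B$. For $z$ in the upper half-plane $\mathbb C_+$, put
$$dP_z=\frac{\operatorname{Im}z}{\pi|t-z|^2}\,dt,\qquad P=P_i,\qquad d\hat\nu=\frac{d\nu}{\pi(1+t^2)}.$$

### Step 0. The Bernstein–Szegő approximant

There is a polynomial $E$ of degree $n$, with all zeros in the open lower half-plane and $E(i)>0$, such that the function $s=|E|^{-2}$ on $\mathbb R$ satisfies
$$\int g\,d\hat\nu=\int g\,s\,dP\qquad(\deg g\le2n).\tag{11}$$

To see this, push $(1+t^2)^{n-1}d\nu$ forward to the unit circle by $t\mapsto\frac{t-i}{t+i}$. The functions $g(t)/(1+t^2)^n$ become the trigonometric polynomials of degree at most $n$. By the Bernstein–Szegő theorem [S, §1.7], the image measure agrees on these with $|\varphi_n^*|^{-2}d\theta/2\pi$. Here $\varphi_n^*$ is the reversed orthonormal polynomial, which has no zeros in the closed unit disc. Take $E(z)=\sqrt\pi\,(z+i)^n\varphi_n^*\big(\frac{z-i}{z+i}\big)$, multiplied by a unimodular constant.

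Put $E^*(z)=\overline{E(\bar z)}$ and $\Theta=E^*/E$. Then $|\Theta|=1$ on $\mathbb R$ and $|\Theta|\le1$ in $\mathbb C_+$. Also, $\log|E|$ is the Poisson integral in $\mathbb C_+$ of its boundary values.

By (11), $\nu$ and $s\,dt$ have the same moments up to order $2n-2$. Cauchy's formula therefore gives the usual de Branges expression
$$K(z,\zeta)=\frac{E(z)\overline{E(\zeta)}-E^*(z)\overline{E^*(\zeta)}}{2\pi i(\bar\zeta-z)}.\tag{12}$$

Let $\nu'$ be any positive measure with the same moments as $\nu$ up to order $2n-2$. Apply (7) to $g=f^2$ and maximize over unit vectors $f$ of degree less than $n$. This gives
$$K(iy,iy)\,|(G_{\nu'}-G_\nu)(iy)|\le2/y\qquad(y>0).\tag{13}$$
Orthogonal polynomials have real zeros, so $K(iy,iy)$ is nondecreasing in $y\ge0$. In particular, it is at least $1$.

### Step 1. Quadratic estimates

Let $\rho(t)=\prod_{j=1}^k(1+\varepsilon^2t^2/j^2)^{-1}$. On $I$ we have $\rho\asymp1$. Off $I$ we have $\rho\le1/2$ and $\rho\asymp(\varepsilon t)^{-2k}$. Moreover $\int(1-\rho)\,dP\lesssim\varepsilon$. We claim that
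$$\int\rho\,(\sqrt s-1)^2dP\lesssim\varepsilon,\tag{14}$$
$$\int_I|1-s^{-1}|\,|d\hat\nu-s\,dP|+\int_{I^c}s^{-1}d\hat\nu\lesssim\varepsilon.\tag{15}$$

Write $d\hat\nu=w\,dP+d\hat\nu_{\rm sing}$. On $I$ we have $(1-\sqrt w)^2\le2|w-v|+4(v-1)^2$ and $|v-1|\le k\varepsilon|t|$. Off $I$ we have $(1-\sqrt w)^2\le1+w$. Thus (8) gives
$$Q:=\int\rho\,(1-\sqrt w)^2dP+\int\rho\,d\hat\nu_{\rm sing}\lesssim\varepsilon.$$

By partial fractions,
$$\frac{\rho(t)}{1+t^2}=\frac{c_0}{1+t^2}+\sum_{j=1}^k\frac{c_j}{t^2+(j/\varepsilon)^2},\qquad |c_j|\lesssim1.$$
Integrate this against $s\,dt-d\nu$. The first term contributes zero by (11). The others contribute $O(\varepsilon^2)$, by (13) with $y=j/\varepsilon$. Hence
$$\int\rho s\,dP=\int\rho\,d\hat\nu+O(\varepsilon^2).$$
Also $\int s^{-1}d\hat\nu=1$, by (11) with $g=EE^*$.

Put $a=\sqrt s$ and $b=\sqrt{w/s}$. Expanding the square and using the last two identities,
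$$\begin{aligned}&\int\rho\,(a-b)^2dP+\int\rho s^{-1}d\hat\nu_{\rm sing}+\int(1-\rho)s^{-1}d\hat\nu\\&\qquad=\int\rho s\,dP+1-2\int\rho\sqrt w\,dP=Q+O(\varepsilon).\end{aligned}$$
So each of the three nonnegative terms on the left is $O(\varepsilon)$. Since $ab=\sqrt w$, the function $\Delta=(a-b)^2+(ab-1)^2$ satisfies $\int\rho\Delta\,dP\lesssim\varepsilon$.

Because $\sqrt{ab}$ lies between $a$ and $b$, we have $|a-1|\le|a-b|+|ab-1|$. This proves (14). Next,
$$|1-s^{-1}|\,|w-s|=|(a^2-1)(b^2-1)|=|(ab-1)^2-(a-b)^2|\le\Delta.$$
The singular part of the first integral in (15) is at most $\int_I(1+s^{-1})\,d\hat\nu_{\rm sing}\lesssim\varepsilon$. The second integral is at most $2\int(1-\rho)s^{-1}d\hat\nu$. This proves (15).

### Step 2. An analytic cutoff

Put
$$\Gamma(z)=(1-i\varepsilon z)^{-2k},\qquad \Psi=\Gamma\,(E^{-2}-\Theta).$$
Both functions are bounded and analytic in the closed upper half-plane. There $|\Gamma|\le1$, and $|\Gamma(z)|\gtrsim1$ for $|z|\le2/\varepsilon$. On $\mathbb R$ we have $|\Gamma|\le\rho$ and $\Psi=\Gamma\Theta\,(s-1)$.

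For $T\ge1$ we have $dP_{iT}\le T\,dP$. The inequality $|s-1|\le(\sqrt s-1)^2+2|\sqrt s-1|$, together with (14) and Cauchy–Schwarz, gives
$$\int|\Gamma|\,|s-1|\,dP_{iT}\lesssim\sqrt{\varepsilon T}\qquad(1\le T\le1/\varepsilon).\tag{16}$$
On $I$ we have $|\Gamma-1|\lesssim\varepsilon|t|$, and $\int_I\varepsilon^2t^2dP+P(I^c)\lesssim\varepsilon$. The same argument therefore gives
$$\int|\Gamma-1_I|\,|s-1|\,dP\lesssim\varepsilon.\tag{17}$$

### Step 3. Growth of $E$

We claim that
$$\int|\log s|\,dP\lesssim1,\qquad \log|E(z)|\le C(1+|z|)\quad(z\in\mathbb C).\tag{18}$$

Since $K(0,0)=1$, the functional $g\mapsto\int g\,d\nu-g(0)/2$ is positive on $|f|^2$ for every nonzero $f$ of degree less than $n$. It is therefore represented by a positive measure on the polynomials of degree at most $2n-2$. So (13) applies to some $\nu'$ with $\nu'(\{0\})\ge1/2$.

By (8), $\int(1+t^2/\delta^2)^{-k-1}d\nu\lesssim\delta+\varepsilon$ for $0<\delta\le1$. Fix a small $\delta=\delta(k)$, so that Lemma 6 applies with exponent $k+1$. That lemma, (13) and monotonicity give $K(i\delta,i\delta)\lesssim1$.

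By (12),
$$4\pi\delta\,K(i\delta,i\delta)=|E(i\delta)|^2\big(1-|\Theta(i\delta)|^2\big).$$
Since $dP_{i\delta}\asymp dP$, (16) gives $|\Psi(i\delta)|\lesssim\sqrt\varepsilon$. Hence, if $|E(i\delta)|\ge2$, then $|\Theta(i\delta)|\le1/2$. In either case $|E(i\delta)|\lesssim1$, and so
$$\int\log s\,dP_{i\delta}=-2\log|E(i\delta)|\ge-C.$$
On the other hand $\log^+s\le\rho s+k\log(1+t^2)$, so $\int\log^+s\,dP\lesssim1$ by (14). This proves the first part of (18).

For $\zeta\in\mathbb C_+$, both $\log|E(\zeta)|$ and $\log|E(\bar\zeta)|$ are at most $\int|\log s|\,dP_\zeta$. For $T\ge1$ we have the area estimate
$$\iint_{|\zeta|\le2T}\frac{|\operatorname{Im}\zeta|}{|t-\zeta|^2}\,dA(\zeta)\lesssim T\min\{1,T^2/t^2\}\lesssim\frac{T^3}{1+t^2}.$$
Averaging the subharmonic function $\log|E|$ over the disc with centre $z$ and radius $T=1+|z|$ proves the second part.

In particular, $\log s(t)\ge-C(1+|t|)$. Treating $s\ge1/4$ and $s<1/4$ separately, we obtain
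$$|\log s-(s-1)|\lesssim(1+|t|)(\sqrt s-1)^2.\tag{19}$$

### Step 4. Linear estimates

For bounded functions $f$, put
$$\Lambda(f)=\int_If\,(s-1)\,dP,\qquad\Lambda_0(f)=\int_If\,(v-1)\,dP.$$
Let $\beta=\Lambda_0(1)$, $J=\Lambda_0(\Theta)$ and $\eta=\varepsilon+|J|$. The bound $|v-1|\le k\varepsilon|t|$ gives $\eta\lesssim\varepsilon\log(1/\varepsilon)$. Step 6 will remove the logarithm.

We claim that for $z\in\mathbb C_+$ with $|z|\le1/\varepsilon$ and $y=\operatorname{Im}z$,
$$|\log E(z)+i\tau z|+|\Theta(z)-E(z)^{-2}|\lesssim\eta\,\frac{(1+|z|)^3}{y},\tag{20}$$
where $\tau=\log E(i)$ is real. Note that $|\tau|\lesssim1$ by (18).

Call $f$ *admissible* if $f=gs$ for a polynomial $g$ of degree at most $2n$. For such $f$, (11) says that $\int f\,(s^{-1}d\hat\nu-dP)=0$. By the second term of (15), the same integral over $I$ is $O(\varepsilon\|f\|_\infty)$. By the first term of (15), so is $\int_If\,(d\hat\nu-s\,dP)$. Together with (8), this gives
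$$\Lambda(f)=\Lambda_0(f)+O(\varepsilon\|f\|_\infty)\qquad(f\text{ admissible}).\tag{21}$$

Let $W=(1+|z|)^2/y$ and $\phi_\zeta(t)=(t-i)/(t-\zeta)$. We have
$$\frac{1+|t|}{|t-z|}\le\frac{2(1+|z|)}y,\qquad\text{so}\qquad|\phi_z-1|,\ |\phi_{\bar z}-1|\le\frac{2W}{1+|t|}.\tag{22}$$
For $\zeta\in\{z,\bar z\}$, (17) gives
$$\Lambda(\Theta\phi_\zeta)=\frac1\pi\int\frac{\Psi(t)\,dt}{(t-\zeta)(t+i)}+O(\varepsilon W).$$
By residues,
$$\Lambda(\Theta\phi_{\bar z})=O(\varepsilon W),\qquad\Lambda(\Theta\phi_z)=\frac{2i\Psi(z)}{z+i}+O(\varepsilon W).\tag{23}$$

The constant $1$ is admissible. So are
$$f_1=\phi_{\bar z}\,\big(1-\overline{\Theta(z)}\,\Theta\big),\qquad f_2=\phi_z\,\big(\Theta-\Theta(z)\big),$$
since the corresponding polynomials $g$ are
$$(t-i)E^*\,\frac{E-\overline{\Theta(z)}E^*}{t-\bar z}\qquad\text{and}\qquad(t-i)E^*\,\frac{E^*-\Theta(z)E}{t-z}.$$
By (22) and $|v-1|\le k\varepsilon|t|$, replacing $\phi_z$ or $\phi_{\bar z}$ by $1$ inside $\Lambda_0$ costs $O(\varepsilon W)$. Thus (21) yields
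$$\Lambda(1)=\beta+O(\varepsilon),\qquad\Lambda(f_1)=\beta+O(\eta W),\qquad\Lambda(f_2)=-\Theta(z)\beta+O(\eta W).\tag{24}$$

The first two of these relations and (23) give $\Lambda(\phi_{\bar z}-1)=O(\eta W)$. Now $\phi_{\bar z}-1=(\bar z-i)/(t-\bar z)$ and $|\bar z-i|\asymp1+|z|$. Taking complex conjugates, we get
$$\Lambda\Big(\frac1{t-z}\Big)=O\Big(\eta\,\frac{1+|z|}y\Big).\tag{25}$$
Hence $\Lambda(\phi_z)=\beta+O(\eta W)$. The third relation in (24) then gives $\Lambda(\Theta\phi_z)=O(\eta W)$. By (23), $|\Psi(z)|\lesssim\eta W(1+|z|)$, which bounds the second term in (20).

For the first term, the Schwarz integral formula reads
$$\log E(z)=-i\tau z+\frac i2(1+z^2)\int\frac{\log s(t)}{t-z}\,dP(t).$$
By (18) and (22), the part of this integral over $I^c$ is $O(\varepsilon(1+|z|)/y)$. By (14), (19) and (22), replacing $\log s$ by $s-1$ on $I$ makes an error of the same size. Now (25) completes the proof of (20).

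### Step 5. Crossing the real axis

Let $|z|\le B+2$ and $y=\operatorname{Im}z\ne0$. We claim that
$$|E(z)-e^{-i\tau z}|\lesssim\eta/|y|.$$
For $|y|\le\eta$ this follows from (18). For $y\ge\eta$, (20) gives $E(z)^{\pm1}=e^{\mp i\tau z}+O(\eta/y)$, and also
$$E^*(z)=\Theta(z)E(z)=e^{i\tau z}+O(\eta/y).$$
Conjugating the last relation covers $y\le-\eta$.

The mean of $\log(1/|y|)$ over any circle of radius $1$ is bounded above by an absolute constant. Since $\log|E(z)-e^{-i\tau z}|$ is subharmonic, it follows that
$$E(z)=e^{-i\tau z}+O(\eta)\qquad(|z|\le B+1).\tag{26}$$
Substitute this in (12) with $|z|=B+1$ and $|\zeta|\le B$, and apply the maximum principle in $z$. We get
$$K(z,\zeta)=\frac{\sin\tau(z-\bar\zeta)}{\pi(z-\bar\zeta)}+O(\eta)\qquad(|z|,|\zeta|\le B).\tag{27}$$
As $K(0,0)=1$, this forces $\tau=\pi+O(\eta)$.

### Step 6. Proof that $\eta\lesssim\varepsilon$

By (20) and $\eta\lesssim\varepsilon\log(1/\varepsilon)$, we have $\log|E(iy)|\ge\tau y-C\eta y^2\ge y$ for $1\le y\le\varepsilon^{-1/2}$. The zeros of $E$ lie in the lower half-plane, so $|E(iy)|$ increases with $y>0$. Therefore
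$$\log|E(iT)|\ge\sqrt T\qquad(1\le T\le1/\varepsilon).$$

Fix such a $T$, and put $\theta=\max\{T^{-1/4},(\varepsilon T)^{1/4}\}\le1$. For $z=u+i\theta T$ with $|u|\le T$ we have
$$\tfrac13\theta\,dP_{iT}\le dP_z\le3\theta^{-1}dP_{iT}.$$
So (16) gives
$$|\Psi(z)|\le\int|\Gamma|\,|s-1|\,dP_z\lesssim\theta^{-1}\sqrt{\varepsilon T}\le\theta.$$

Next, $\log^+(|\Gamma|s)\le|\Gamma|\,|s-1|$, while
$$\int\log^-(|\Gamma|s)\,dP_{iT}\ge-\log|\Gamma(iT)E(iT)^{-2}|\ge2\sqrt T.$$
Consequently,
$$\log|\Gamma(z)E(z)^{-2}|=\int\log(|\Gamma|s)\,dP_z\le C-\tfrac23\theta\sqrt T\le C-\tfrac23T^{1/4}.$$
Thus $|\Gamma(z)E(z)^{-2}|\lesssim\theta$ as well, and hence $|\Theta(z)|\lesssim\theta$.

Let $X(t)=\int_0^t\Theta(u)\,du$. Apply Cauchy's theorem on the rectangles of height $\theta T$ over $[0,T]$ and $[-T,0]$, using $|\Theta|\le1$ on the vertical sides. This gives
$$|X(\pm T)|\lesssim T\big(T^{-1/4}+(\varepsilon T)^{1/4}\big)\qquad(1\le T\le1/\varepsilon).$$
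The function $g=(v-1)/(\pi(1+t^2))$ satisfies $|g'|\lesssim\varepsilon/(1+t^2)$ and $|g(\pm1/\varepsilon)|\lesssim\varepsilon^2$. Integrating $J=\int_Ig\,dX$ by parts,
$$|J|\lesssim\varepsilon+\varepsilon\int_1^{1/\varepsilon}\big(T^{-1/4}+(\varepsilon T)^{1/4}\big)\frac{dT}T\lesssim\varepsilon.$$

### Step 7. Conclusion

Now $\tau=\pi+O(\varepsilon)$, and (27) gives (9). This includes (10) for $|u|\le1$.

Let $z=\frac12+iu$ with $1\le u\le\varepsilon^{-1/4}$. By (20) and (26),
$$E(z)=e^{-i\pi z}\big(1+O(\varepsilon u^2)\big),\qquad\Theta(z)=e^{2\pi iz}+O(\varepsilon u^2),\qquad E(0)=1+O(\varepsilon).$$
By (12),
$$\pi zK(z,0)=\frac{E(z)}{2i}\big(\Theta(z)E(0)-\overline{E(0)}\big).$$
Since $|e^{2\pi iz}-1|\ge1$ and $\sin\pi z=\cosh\pi u$, we obtain (10). Negative $u$ follows by conjugation. This proves Theorem 8. ∎

## 5. Proofs of Theorems 1–3

For $c>0$, put $h=\lambda/c$ and define the rescaled measure $\tilde\mu(U)=\mu(x+hU)/\lambda$. Under this rescaling a density $w(t)$ becomes $w(x+ht)/c$.

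**Proposition 9.** If $\tilde\mu$ is $(\varepsilon,k)$-flat and $\varepsilon\le\varepsilon_1(k)$, then $|\Pi'(x)-c|\le C(k)\,c\,\varepsilon$.

*Proof.* Let $e$ be one of the rescaled endpoints $(\pm1-x)/h$. The measure $\tilde\mu$ vanishes beyond $e$, whereas $v\ge1/2$ for $|t|\le1/(2k\varepsilon)$. If $|e|\le1/(4k\varepsilon)$, then (8) gives
$$\int_{|e|}^{1/(2k\varepsilon)}\frac{dt}{1+t^2}\le2k\varepsilon.$$
In either case, $|e|\gtrsim1/\varepsilon$.

Let $n$ be the number of interior nodes of $\Sigma$. Write $q(x+ht)=\omega(t)\ell(t)^2$, where $\ell$ is real, $\deg\ell=n-1$, $\ell(0)=1$, and $\omega$ is the product of the factors $1-t/e$ over the endpoints that are nodes. Then $|\omega|\lesssim1+\varepsilon^2t^2$ on $\mathbb R$, and $|\omega'|\lesssim\varepsilon$ on $I$. So the positive measure $\nu=\omega\tilde\mu$ is $(\varepsilon,k')$-flat, with comparison function $\omega v$ and with $k'$ depending only on $k$.

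If $\deg f<n$, then $\deg(\omega\ell f)\le N$, and the quadrature $\Sigma$ gives $\int f\ell\,d\nu=f(0)$. Thus $\ell=K(\cdot,0)$ for the measure $\nu$, and $K(0,0)=1$. Theorem 8 applies.

By (9), $\ell$ has no zero in $[0,1/2]$. We may therefore use (6) with $a=h/2$:
$$\Pi'(x)=\frac c{2\pi}\int_{\mathbb R}\frac{du}{z^2\omega(z)\ell(z)^2},\qquad z=\tfrac12+iu.$$
For $|u|\le\varepsilon^{-1/4}$, (10) and $\omega(z)=1+O(\varepsilon|z|)$ show that the integrand equals
$$\frac{\pi^2}{\cosh^2\pi u}\big(1+O(\varepsilon(1+u^2))\big).$$
In particular $|\omega\ell^2|\ge1/\varepsilon$ at $|u|=\varepsilon^{-1/4}$. By monotonicity the same holds for larger $|u|$, so that range contributes $O(\varepsilon)$ to the integral. Finally,
$$\frac1{2\pi}\int_{\mathbb R}\frac{\pi^2\,du}{\cosh^2\pi u}=1.\qquad∎$$

**Proof of Theorem 1.** Let $S$ be the supremum in (3). It is positive, and we may assume that it is finite.

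Suppose first that $c>0$ and $\varepsilon:=S/c\le\varepsilon_1(5)$. Taking $y=h$ in the supremum gives $\int|d\tilde\mu-dt|/(1+t^2)\le\varepsilon$. So $\tilde\mu$ is $(\varepsilon,5)$-flat with $v\equiv1$, and Proposition 9 gives (3).

Otherwise $c\le CS$. Put $y=\delta_1\lambda/(S+\pi c)$. Then $y\le\lambda/c$, so
$$\int\frac{y^2\,d\mu}{y^2+(t-x)^2}\le y\,(S+\pi c)=\delta_1\lambda.$$
Lemma 7 gives $0\le\Pi'(x)\le C(S+\pi c)$, and (3) follows. ∎

**Proof of Theorem 2.** Take $c=w(x)$ and $\varepsilon=Rh^\alpha/c+h/r$. We must show that $|\Pi'(x)-c|\le C(\alpha,A)\,c\,\varepsilon$.

We first check that if $\varepsilon<1$, then $\tilde\mu$ is $(\varepsilon,k)$-flat for some $k=k(\alpha,A)\ge A+1$. Since $1/\varepsilon\le r/h$, on $I$ the measure $\tilde\mu$ has a density $\tilde w$ with $\tilde w(0)=1$ and Hölder constant at most $\varepsilon$.

* If $\alpha=1$, take $v=\tilde w$. The first integral in (8) vanishes.
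* If $\alpha<1$, take $v\equiv1$. The first integral is at most $\varepsilon\int|t|^\alpha(1+t^2)^{-1}dt$.

By (4), $\tilde\mu([-y,y])\le Ay(1+\varepsilon y)^A$. Summing over dyadic intervals bounds the second integral in (8) by $C(A)\varepsilon$. This proves flatness, and Proposition 9 settles the case $\varepsilon\le\varepsilon_1(k)$.

If $\varepsilon>\varepsilon_1(k)$, take $y=\theta\min\{h,r\}$ with $0<\theta\le1$. By (4) and dyadic summation,
$$\int\big(1+(t-x)^2/y^2\big)^{-k}d\mu\le C(A)\,cy\le C(A)\,\theta\lambda.$$
For small $\theta=\theta(\alpha,A)$, Lemma 7 gives $\Pi'(x)\le C(c+\lambda/r)$. Both $c$ and $\lambda/r$ are $O(c\varepsilon)$ in this case. ∎

**Remark.** Let $\nu$ be any measure on $\mathbb R$ with finite moments that is given near $x$ by a positive $\alpha$-Hölder density $w$, $0<\alpha\le1$. Let $K_n$ be its reproducing kernels, and suppose that $h_n=1/(w(x)K_n(x,x))\to0$. The same verification of flatness, together with Theorem 8, gives
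$$\frac{K_n(x+h_nz,x+h_n\zeta)}{K_n(x,x)}=\frac{\sin\pi(z-\bar\zeta)}{\pi(z-\bar\zeta)}+O(h_n^\alpha)$$
locally uniformly. This is a rate for the limit proved in [ELS].

**Proof of Theorem 3.** We integrate by parts as in [GP], but first insert a factor $1\pm t$, which gives the endpoint terms a definite sign.

Let $f=p-1_{[-1,x]}$, so that $0\le f\le q$ by (5). Let $u_\pm=(1\pm t)w$. The polynomial $(1\pm t)p'$ has degree at most $N$, so the quadrature $\Sigma$ and (6) give
$$\int_{-1}^1u_\pm p'\,dt=-(1\pm x)\Pi'(x)+2\Sigma(\{\pm1\})\,p'(\pm1).$$
Integrating the left side by parts, we obtain
$$(1\pm x)\big(\Pi'(x)-w(x)\big)=2\Sigma(\{\pm1\})\,p'(\pm1)\mp2w(\pm1)f(\pm1)+\int_{-1}^1fu_\pm'\,dt.$$
If $\pm1$ is a node, then $f(\pm1)=0$, and $f\ge0$ forces $\pm p'(\pm1)\le0$. So the first two terms on the right are nonpositive for the upper sign and nonnegative for the lower sign. Also
$$\Big|\int fu_\pm'\,dt\Big|\le(1+2L)\int qw\,dt=(1+2L)\lambda.$$
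This proves the first assertion.

For the second, take $L=R/m$. We may assume $m=\min w$. Theorem 1 with $c=0$ gives $\Pi'\le C\max w\le C(m+2R)$. Markov's inequality and $\max_{[-1,1]}q\ge1$ give $\lambda\ge m\int_{-1}^1q\,dt\ge m/(2N^2)$. Hence $\Pi'\le C(1+R/m)N^2\lambda$, which is the remaining bound in (1). ∎

## 6. Consequences and sharpness

**Proof of Corollary 4.** Write $x=\cos\theta$, and let $F$ be the Fejér kernel of degree $N$, normalized by $F(0)=1$. The polynomial $g(\cos\varphi)=F(\varphi-\theta)+F(\varphi+\theta)$ is nonnegative on $[-1,1]$ and has $g(x)\ge1$. Therefore
$$\lambda_N(x)\le\int g\,d\mu\le C\int\frac{d\mu(t)}{1+N^2(t-x)^2}.$$
In particular, $\lambda_N(x)=O(1/N)$ at every Lebesgue point, that is, whenever $|\mu-w(x)\,dt|([x-y,x+y])=o(y)$ as $y\to0$.

(a) Apply Theorem 1 with $c=w(x)+\delta$. The supremum in (3) is at most $\pi\delta+o(1)$ as $N\to\infty$. Let $\delta\to0$.

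(b) The maximal inequality is the case $c=0$ of Theorem 1. For $p>1$, use (a), the maximal theorem and dominated convergence. For $p=1$, monotonicity gives $\int\Pi_N'\le\int w$. Hence $\|\Pi_N'-w\|_1\le2\int(w-\Pi_N')^+\to0$.

(c) Condition (4) holds for some $A$ because $\mu$ is finite. Apply Theorem 2.

(d) Apply Theorem 2 with $r=1-|x|$ and $A=2+4R/m$.

(e) Apply Theorem 2 with $\alpha=1$ and $r=\frac12\min_j|x-t_j|$. On $[x-r,x+r]$ we have $w\asymp w(x)$ and $|w'|\le C(w)\,w(x)/r$. Generalized Jacobi weights are doubling, so (4) holds with $A$ independent of $x$.

(f) Let $d$ be the distance from $x$ to the set consisting of $\pm1$ and the jumps. By [GP, Lemma 3.8] and the monotonicity of $\lambda_N$ in $N$,
$$\lambda\le C\|w\|_\infty N^{-1}\max\{\sqrt{1-x^2},N^{-1}\}.$$
Under the conditions in (2), both $\lambda$ and $\lambda/d$ therefore tend to zero uniformly as $C'\to\infty$. With $c=w(x)+\delta'$, the supremum in (3) is then at most $\pi\delta'+o(1)$, by uniform continuity on each piece. Choose $\delta'$ to be a small multiple of $\delta$. ∎

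**The Hölder term in (d) is optimal.** Let $j$ be the even element of $\{N+3,N+4\}$, and let $g=(1-t^2)^{3/2}U_j$, where $U_j$ is the Chebyshev polynomial of the second kind. Thus $g(\cos\theta)=\sin^2\theta\,\sin((j+1)\theta)$. We have $|g|\le1$, $|g(0)|=1$ and $|g'|\le8N$, and $g$ is orthogonal in $L^2[-1,1]$ to all polynomials of degree at most $N$.

The weights $w_\pm=1\pm\frac12N^{-\alpha}g$ are at least $1/2$ and have $\alpha$-Hölder constant at most $4$. They have the same moments up to order $N$, hence the same $\Pi$. At every differentiability point close enough to $0$, one of them satisfies
$$|\Pi'(x)-w_\pm(x)|\ge\tfrac14N^{-\alpha}\ge c\,\lambda(x)^\alpha.$$
The same example shows that no estimate of $w(x)$ from these moments can achieve a better order uniformly over this class.

**The endpoint term in (d) is optimal.** Take $w\equiv1$ and $N$ odd. Then $\lambda$ is continuous and piecewise analytic, and $\lambda(x)\asymp\sqrt{1-x}/N$ for $0\le x\le1-N^{-2}$ [GP, §2, Lemma 3.8 and Corollary 5.4]. So there is an absolute constant $B$ such that
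$$\log\lambda(1-Bd)-\log\lambda(1-d)\ge1\qquad(N^{-2}\le d\le1/B).$$
Each such interval $[1-Bd,1-d]$ therefore contains a set of positive measure on which $|\lambda'(x)|\ge\lambda(x)/(B(1-x))$. By symmetry, $\lambda'(x)=\Pi'(x)-\Pi'(-x)$. Hence at $x$ or at $-x$ we have $|\Pi'-1|\ge\lambda/(2B(1-x^2))$.

## References

[B] R. Bessonov, *On rate of convergence for universality limits*, arXiv:2306.13722.

[ELS] B. Eichinger, M. Lukić and B. Simanek, *An approach to universality using Weyl m-functions*, arXiv:2108.01629.

[GP] S. Gilboa and R. Peled, *A differential version of the Chebyshev–Markov–Stieltjes inequalities*, J. Approx. Theory 196 (2015), 13–54; arXiv:1407.2467.

[K1] A. Kuijlaars, *The minimal number of nodes in Chebyshev type quadrature formulas*, Indag. Math. 4 (1993), 339–362.

[K2] A. Kuijlaars, *Chebyshev-type quadrature for Jacobi weight functions*, J. Comput. Appl. Math. 57 (1995), 171–180.

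[KS] S. Karlin and W. J. Studden, *Tchebycheff Systems: With Applications in Analysis and Statistics*, Interscience, 1966.

[MNT] A. Máté, P. Nevai and V. Totik, *Asymptotics for the ratio of leading coefficients of orthonormal polynomials on the unit circle*, Constr. Approx. 1 (1985), 63–69.

[S] B. Simon, *Orthogonal Polynomials on the Unit Circle, Part 1*, American Mathematical Society, 2005.
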